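\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathscr I}
\newcommand{\R}{\mathbb R}
\newcommand{\DA}{\Delta_{\mathrm A}}
\newcommand{\DR}{\Delta_{\mathrm R}}
\newcommand{\DS}{\Delta_{\mathrm S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Massive fields at future null infinity: curved backgrounds and the sharp range of the adiabatic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
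\maketitle

\begin{abstract}
Costeri, Dappiaggi and Ferrari project a massive scalar field to future null infinity as a power series in a cut-off mass term. On Minkowski spacetime they prove that the series converges, and that its global adiabatic limit is zero if the cut-offs have a transition layer of bounded width. We treat curved backgrounds and layers of any width. On every background of their framework, we show that the sum is an entire function of the mass, whose exponential type is at most a weighted proper time. This bound is sharp. If the background is also asymptotically flat in the past, we prove that the global adiabatic limit vanishes in the weak symplectic topology for all causally monotone cut-offs. Examples show that the hypothesis on the past cannot be dropped and that the distributional limit need not exist. On Minkowski spacetime we find the exact range of the vanishing theorem: it holds for all cut-offs with plateau of size $R$ and layer of width $W(R)$ if and only if $W(R)=O(\log^2R)$.

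\medskip
\noindent{\bf 2020 MSC classes:} 81T05, 81T20, 35L05
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the projection of a massive Klein--Gordon field to the future null infinity $\I^+$ of a four-dimensional, globally hyperbolic and asymptotically flat spacetime $(\M,g)$. We ask how fast the series defining the projection converges on a curved background. We also ask for which backgrounds and cut-offs it has a global adiabatic limit.

For a massless, conformally coupled field, restricting rescaled solutions to $\I^+$ gives an injective symplectic map $T_0$ from bulk to boundary observables \cite{DMP06,DMP17}. The same prescription gives nothing for a massive field, which decays rapidly along null directions \cite{Win,Hel}, see \cite{Sus} for a microlocal treatment. Massive data have instead been encoded on $\I^+$ by harmonic analysis \cite{Dap}. Their scattering theory on non-trapping backgrounds is developed in \cite{Mol}.

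Our starting point is the work of Costeri, Dappiaggi and Ferrari \cite{CDF}. They multiply the mass term by a cut-off $h$ and assign to a test function $f$ the boundary observable
\begin{equation}\label{series}
\Gamma_hf=\sum_{n\ge0}m^{2n}\,T_0(h\DA)^nf ,
\end{equation}
where $\DA$ is the massless advanced Green operator. Their analytic results concern Minkowski spacetime. There they bound the $n$-th coefficient by $C^n/n!$ in an energy norm \cite[Thm.~3.6]{CDF}. They prove that $\Gamma_{h_R}f\to0$ in $\mathcal D'(\I^+)$ if $h_R$ equals $1$ on a diamond of size $R$ and drops to $0$ across a layer of bounded width \cite[Thm.~3.10]{CDF}. They also obtain a non-trivial correspondence by removing the cut-off only near a Cauchy surface \cite[Thm.~3.13]{CDF}.

Our first result, Theorem~\ref{thm:rate}, holds on every background of their framework. It bounds the $n$-th coefficient by $C_\epsilon(\tau+\epsilon)^{2n}/(2n)!$, where $\tau$ is the largest proper time, weighted by $\sqrt{|h|}$, of a causal curve ending in $\supp f$. On no background can $\tau$ be replaced by a smaller number. Convergence alone can already be deduced from Fewster's theorem on the holomorphic dependence of Green operators \cite[Thm.~3.1]{Few}; our contribution is the rate. Bounds of the form $C^n/(2n)!$ for a related Dyson series appear in \cite{FMS}. An exact variational growth rate for the flat wave equation in one space dimension is found in \cite{BCW}.

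Our second result, Theorem~\ref{thm:curved}, extends the vanishing of the global adiabatic limit to curved backgrounds which are asymptotically flat in both time directions. It holds in the weak topology of the boundary symplectic form, for all cut-offs which are switched on monotonically. There is no restriction on their width or steepness, no smallness or stationarity condition on $g$, and no hypothesis at spatial infinity. The statement for all backgrounds is false: the limit can be non-zero if nothing is assumed about the past (Example~\ref{ex:half}). Even when both ends are asymptotically flat, the projected observables can be unbounded in $\mathcal D'(\I^+)$ (Proposition~\ref{prop:lens}).

Our third result, Theorem~\ref{thm:threshold}, concerns arbitrary cut-offs on Minkowski spacetime. The bounded width in \cite{CDF} can be replaced by $O(\log^2R)$, and by nothing larger. The underlying estimate also covers the dilated cut-offs $h(x/R)$ customary in perturbation theory. These are statements about observables. The adiabatic limit of states is a different problem, studied in \cite{DD,DG}.

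The upper bounds rest on energy estimates with exponential weights, in the spirit of Agmon's estimates and of Alinhac's ghost weight, and on a curved version of Morawetz's conformal multiplier. The lower bounds use Hadamard's method of descent and parametric resonance. That a non-negative periodic potential can amplify waves exponentially is well known, see \cite{CPR}. We do not discuss self-interacting fields.

\paragraph*{Synopsis --} Section~\ref{sec:prelim} fixes the class of backgrounds and recalls the projection. Section~\ref{sec:series} determines the rate of convergence of \eqref{series}. Section~\ref{sec:limit} treats the adiabatic limit, first on curved backgrounds and then on Minkowski spacetime, and ends with the two counterexamples.

\section{Geometric and analytic preliminaries}\label{sec:prelim}

\subsection{Admissible spacetimes}\label{sec:adm}

The signature is $(-,+,+,+)$.

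\begin{definition}
We call $(\M,g)$ {\bf admissible} if it is asymptotically flat at future null infinity with future timelike infinity \cite[Def.~2.1]{CDF}, and if $\M$ and its conformal boundary lie in an open, globally hyperbolic region $(\mathscr V,\tilde g)$ of the unphysical spacetime. We call it {\bf doubly admissible} if it is also admissible with the opposite time orientation.
\end{definition}

The condition on $\mathscr V$ is \cite[Ass.~2.5]{CDF}, in the form needed to take traces on $\I^+$. Apart from Equation~\eqref{T0} below, we use only the following features. First, $\M=I^-(i^+)$ for a point $i^+\in\mathscr V$, and $\I^+=\partial\M\setminus\{i^+\}$ is a smooth null hypersurface. Second, $\tilde g=\Omega^2g$ on $\M$, where $\Omega\in C^\infty(\mathscr V)$ is positive on $\M$ and
\begin{equation}\label{Omega}
\Omega|_{\partial\M}=0,\qquad d\Omega|_{\I^+}\ne0,\qquad d\Omega(i^+)=0,\qquad \tilde\nabla^2\Omega(i^+)=-2\tilde g .
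\end{equation}
In the doubly admissible case, the past completion is denoted by $(\hat{\mathscr V},\hat g=\Xi^2g)$, with boundary $\I^-\cup\{i^-\}$. No relation between the two completions is assumed.

A past null geodesic from $i^+$ starts inside $\partial\M$. It cannot leave it, since $\partial\M$ is closed and a null geodesic tangent to a smooth null hypersurface remains in it locally. Hence these geodesics have no cut points. Their affine parameter $r$ and initial direction $\theta\in\mathbb S^2$ are coordinates on $\I^+$, and we set
\[
\|\Psi\|_E^2\doteq\int\big(|\partial_r\Psi|^2+r^{-2}|\nabla_\theta\Psi|^2+|\Psi|^2\big)\,r^2\,dr\,d\theta .
\]
We only use this norm on functions supported in a fixed compact subset of $\partial\M$. On Minkowski spacetime it is then equivalent to the energy norm of \cite{BSZ,CDF}.

\subsection{The projection to null infinity}

Let $P_0=\Box_g-\frac16\mathrm{Scal}_g$, with Green operators $\DA,\DR$, and let $\DS=\DR-\DA$. We write $\DS(f,f')=\int f\,\DS f'\,d\mu_g$. The massless projection is $T_0f=\tilde\Delta_{\mathrm S}(\Omega^{-3}f)|_{\I^+}$. By \cite[Thm.~3.3.1]{DMP17},
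\begin{equation}\label{T0}
\ker T_0=P_0C_0^\infty(\M),\qquad \sigma_\I(T_0f,T_0f')=\DS(f,f'),
\end{equation}
where $\sigma_\I$ is the conformally invariant symplectic flux through $\I^+$. The area element of $\I^+$ is $O(r^2)$. Therefore $|\sigma_\I(\Psi,\Psi')|\le C\|\Psi\|_E\|\Psi'\|_E$ for supports in a fixed compact set.

A {\bf cut-off} is a real $h\in C^\infty(\M)$ with past compact support. For $m\in\mathbb C$, let $P_{m,h}=P_0-m^2h$, with Green operators $\Delta^{m,h}_{\mathrm A/\mathrm R}$. We omit the superscript $h$ when $h$ is replaced by $1$. For $f\in C^\infty_0(\M)$ we put
\[
u_h\doteq\DA^{m,h}f,\qquad G_hf\doteq P_0u_h=f+m^2hu_h\in C_0^\infty(\M),\qquad \Gamma_hf\doteq T_0G_hf .
\]
These depend only on the restriction of $h$ to $J^-(\supp f)$. The next lemma is the M\o ller argument of \cite{DD,CDF}, which does not use flatness.

\begin{lemma}\label{lem:moller}
On $C_0^\infty(\M)$, the map $G_h$ is the inverse of $1-m^2h\DA$, and $G_hP_{m,h}=P_0$. Moreover
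\begin{equation}\label{sympl}
\sigma_\I(\Gamma_hf,\Gamma_hf')=\DS^{m,h}(f,f').
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness of advanced solutions gives $\DA G_h=\DA^{m,h}$ and $\DA^{m,h}(1-m^2h\DA)=\DA$. The first two claims follow. Near a Cauchy surface in the past of $\supp f\cup\supp G_hf$, both $\DS G_hf$ and $\DS^{m,h}f$ equal $-u_h$. The same holds for $f'$. Computing the two conserved symplectic fluxes on such a surface and using \eqref{T0} gives \eqref{sympl}.
\end{proof}

We also need two facts about the advanced Green operator of a normally hyperbolic operator on a globally hyperbolic spacetime \cite[Thm.~6.5.3]{DH}. It maps $H^k_{\rm comp}$ continuously to $H^{k+1}_{\rm loc}$. Its kernel is singular at $(x,y)$ whenever $x$ lies on a past null geodesic from $y$.

\section{Projection of the massive field on curved backgrounds}\label{sec:series}

Fix an admissible spacetime, a cut-off $h$ and a compact set $K\subset\M$. Define
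\[
\tau_h(K)\doteq\sup\Big\{\int_\gamma\sqrt{|h|}\,d\tau\ :\ \gamma\text{ is a causal curve with future endpoint in }K\Big\},
\]
where $d\tau$ is proper time. Choose a smooth spacelike Cauchy surface $\Sigma$ strictly in the past of the compact set $K\cup(\supp h\cap J^-(K))$. The set $D\doteq J^-(K)\cap J^+(\Sigma)$ is compact, so $\tau_h(K)$ is finite. We first construct a weight adapted to $\tau_h(K)$. The construction is a variant of the Lorentzian distance formula, \textit{cf.}\ \cite{Min}.

\begin{lemma}\label{lem:weight}
For every $\epsilon>0$ there is a smooth function $\varphi$ near $D$, with past-directed timelike gradient, such that on $D$
\[
0\le\varphi\le\tau_h(K)+\epsilon,\qquad a^2\doteq-g^{-1}(d\varphi,d\varphi)>|h| .
\]
\end{lemma}

\begin{proof}
Let $\Sigma'\subset I^-(\Sigma)$ be a spacelike Cauchy surface and let $g_\delta=(h^2+\delta^2)^{1/2}g$. On $I^+(\Sigma')$, let $\varphi_0$ be the Lorentzian $g_\delta$-distance from $\Sigma'$. Since $(h^2+\delta^2)^{1/4}\le\sqrt{|h|}+\sqrt\delta$, we have $0<\varphi_0<\tau_h(K)+\epsilon$ on $D$ for small $\delta$.

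The function $\varphi_0$ is the cosmological time of $(I^+(\Sigma'),g_\delta)$. It is finite and tends to zero along past inextendible causal curves. Such a function is locally Lipschitz \cite[Thm.~1.2]{AGH}. It grows along causal curves at least as fast as $g_\delta$-length. Hence, almost everywhere, $d\varphi_0$ lies in the set of covectors $\xi$ with past-directed dual vector and $-g_\delta^{-1}(\xi,\xi)\ge1$.

These sets are convex and depend continuously on the base point. Mollifying in charts and gluing by a partition of unity, we obtain a smooth $\varphi$ which is arbitrarily close to $\varphi_0$ on $D$, with $d\varphi$ arbitrarily close to these sets. This suffices because $(h^2+\delta^2)^{1/2}>|h|$.
\end{proof}

\begin{lemma}\label{lem:agmon}
For every $\epsilon>0$ there is $C_\epsilon$ such that, for all smooth $f$ supported in $D$ and all $m\in\mathbb C$,
\[
\|u_h\|_{L^2(D)}\le C_\epsilon\,\mu^{-1}e^{(\tau_h(K)+\epsilon)\mu}\|f\|_{L^2},\qquad\mu\doteq\max\{1,|m|\}.
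\]
\end{lemma}

\begin{proof}
Write $u=u_h$ and let $n=-a^{-1}\nabla\varphi$, a future unit vector field. Put
\[
\mathsf T=\operatorname{Re}(du\otimes d\bar u)-\tfrac12g\,\big(g^{-1}(du,d\bar u)+\mu^2a^2|u|^2\big),\qquad J=\mathsf T(n,\cdot)^\sharp,\qquad\mathsf e=\mathsf T(n,n).
\]
With constants independent of $m$, we have
\[
\dv_gJ=\operatorname{Re}\big[\overline{nu}\,\big(f+(m^2h-\mu^2a^2)u\big)\big]+O(\mathsf e).
\]
Now $|m^2h-\mu^2a^2|\le2\mu^2a^2$ and $\mu a|u||nu|\le\mathsf e$. Hence $\dv_gJ\le(2\mu a+C)\mathsf e+|f|^2$. Since $d\varphi(J)=-a\mathsf e$, a constant $\lambda$ with $\lambda a\ge C+1$ on $D$ gives
\[
\dv_g\big(e^{(2\mu+\lambda)\varphi}J\big)\le e^{(2\mu+\lambda)\varphi}\big(|f|^2-\mathsf e\big).
\]
On $J^+(\Sigma)$ the function $u$ is supported in $D$. The integral of the left-hand side over $J^+(\Sigma)$ is thus the weighted energy on $\Sigma$, which is non-negative. The claim follows from $\mathsf e\ge\frac12\mu^2a^2|u|^2$ and the bounds on $\varphi$.
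\end{proof}

\begin{theorem}\label{thm:rate}
Let $(\M,g)$ be admissible, let $h$ be a cut-off and let $f\in C^\infty_K(\M)$. Put $c_n(f)=T_0(h\DA)^nf$.
\begin{enumerate}
\item[(i)] For every $m\in\mathbb C$, the series \eqref{series} converges to $\Gamma_hf$ in the energy norm, and
\begin{equation}\label{rate}
\limsup_{n\to\infty}\big((2n)!\,\|c_n(f)\|_E\big)^{1/2n}\le\tau_h(K).
\end{equation}
The same holds in every $C^k$ norm in the variables $(r,\theta)$, up to and including $i^+$.
\item[(ii)] Suppose that $h\ge0$, that $\{h>0\}$ is causally convex, and that $K\subset\{h>0\}$ is the closure of a non-empty open set. Then equality holds in \eqref{rate} for all $f$ in a residual subset of $C^\infty_K(\M)$.
\end{enumerate}
\end{theorem}

The left-hand side of \eqref{rate} is the exponential type of the entire function $m\mapsto\Gamma_hf$. The set $\{h>0\}$ is causally convex whenever $h$ is non-decreasing along future causal curves.

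\begin{proof}
Write $\tau=\tau_h(K)$.

(i) Let $H^k_D$ be the closure of $C^\infty_D(\M)$ in $H^k$. The operator $A=h\DA$ is bounded from $H^k_D$ to $H^{k+1}_D$. By Lemmas~\ref{lem:moller} and \ref{lem:agmon}, $1-m^2A$ is invertible on $H^0_D$ for all $m$, with an inverse of norm at most $C\mu e^{(\tau+\epsilon)\mu}$. So $z\mapsto(1-zA)^{-1}=\sum z^nA^n$ is entire. Cauchy's estimate on the circle $|z|^{1/2}=2n/(\tau+\epsilon)$ and Stirling's formula give, for large $n$,
\[
\|A^n\|\le Cn^{3/2}\,\frac{(\tau+\epsilon)^{2n}}{(2n)!}.
\]
Moreover $\|A^nf\|_{H^k}\le C_k\|A^{n-k}f\|_{L^2}$. Finally, $\tilde\Delta_{\mathrm S}\Omega^{-3}$ is continuous from $C^\infty_D(\M)$ to $C^\infty(\mathscr V)$, and all traces are supported in the compact set $J^+(D)\cap\partial\M$. This proves (i).

(ii) Let $\mathcal O=\{h>0\}$. The spacetime $(\mathcal O,hg)$ is globally hyperbolic. If $d$ is its Lorentzian distance, causal convexity gives $\tau=\sup\{d(x,y):x\in\mathcal O,\ y\in K\}>0$.

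Fix $0<\epsilon<\tau/4$. Choose $y\in\operatorname{int}K$ and $x'\in\mathcal O$ with $d(x',y)>\tau-\epsilon$. Let $K'\subset\mathcal O\cap I^-(x')$ be a compact neighbourhood of a point $x$. Concatenating curves shows that
\[
d(x,y)>\tau-\epsilon,\qquad\tau_h(K')\le\epsilon .
\]
Suppose that $\Gamma_hf$ had type at most $\tau-4\epsilon$ for every $f\in C^\infty_K(\M)$. Take $f$ supported in $K\cap I^+(x')$ and $f'$ supported in $K'$. By \eqref{sympl} and (i), the function
\begin{equation}\label{pairing}
m\longmapsto\int f'\,\DA^{m,h}f\,d\mu_g=-\sigma_\I(\Gamma_hf',\Gamma_hf)
\end{equation}
would have type at most $\tau-3\epsilon$.

Consider the globally hyperbolic spacetime $(\mathcal O\times\R,\,hg+ds^2)$. Let $\mathbf\Delta$ be the advanced Green operator of the normally hyperbolic operator $h^{-1}P_0+\partial_s^2$. The distribution $\mathbf u=\mathbf\Delta(h^{-1}f\otimes\delta_0)$ is supported in $|s|\le\tau$. By uniqueness, its Fourier transform in $s$ is $\DA^{m,h}f|_{\mathcal O}$. So \eqref{pairing} is the Fourier transform of $\int f'\mathbf u\,d\mu_g\in\mathcal E'(\R)$.

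By the Paley--Wiener--Schwartz theorem, this distribution is supported in $|s|\le\tau-3\epsilon$. As $f,f'$ are arbitrary and $\mathbf\Delta$ commutes with translations in $s$, the kernel of $\mathbf\Delta$ vanishes near the pair $\big((x,d(x,y)),(y,0)\big)$. However, a maximizing geodesic from $x$ to $y$ lifts to a null geodesic joining these two points. The kernel is therefore singular there, a contradiction.

By linearity, each closed set $\{f:\|\Gamma_hf\|_E\le Ne^{(\tau-4\epsilon)|m|}\text{ for all }m\}$ thus has empty interior. Countably many such sets cover all $f$ of type less than $\tau$.
\end{proof}

\begin{remark}
Let $m>0$, and let $h=1$ on a causally convex neighbourhood $\mathcal N$ of a Cauchy surface. By Lemma~\ref{lem:moller} and the time-slice property, $\Gamma_h$ is a symplectic isomorphism from $C_0^\infty(\mathcal N)/(P_0-m^2)C_0^\infty(\mathcal N)$ onto $\operatorname{Im}T_0$. Hence the local correspondence of \cite[Thm.~3.13, Cor.~3.16]{CDF} holds on every admissible background, and it is the sum of \eqref{series}.
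\end{remark}

\section{The global adiabatic limit}\label{sec:limit}

From now on $m>0$ is fixed. Test functions are real unless stated otherwise, and $u\doteq\DA^mf$.

\begin{definition}
A sequence of cut-offs $0\le h_j\le1$ is {\bf exhausting} if, for every compact $K$, $h_j=1$ on $K$ for large $j$. It is {\bf monotone} if, for every compact $K$ and large $j$, $h_j$ is non-decreasing along the future causal curves in $J^-(K)$.
\end{definition}

An example is $h_j=\eta(t+j)$, where $t$ is a Cauchy temporal function and $\eta$ is a smooth non-decreasing step from $0$ to $1$. Truncating these outside larger and larger sets $J^-(K)$ gives compactly supported examples.

\subsection{Backgrounds with a past null infinity}

Let $(\M,g)$ be doubly admissible, fix $f\in C_0^\infty(\M)$ and put $K=\supp f$. The pairing of $\Gamma_hf$ with a boundary observable can be computed on $\I^-$. We show that the flux of $u_h$ through $\I^-$ stays bounded, and that it tends to zero away from $i^-$.

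\step{Step 1: Coordinates near $\I^-\cup\{i^-\}$.}
Let $\mathfrak t$ be a Cauchy temporal function on $\hat{\mathscr V}$ with $\mathfrak t(i^-)=0$, and let $T>\max_K\mathfrak t$. Let $\gamma(s)$ be a future unit timelike $\hat g$-geodesic from $i^-$, with a parallel orthonormal frame $\dot\gamma,e_1,e_2,e_3$. Put
\[
F(s,r,\theta)=\exp_{\gamma(s)}\big(r(\dot\gamma+\theta^ie_i)\big),\qquad\mathcal C=\{0\le s\le s_0,\ r\ge0,\ \mathfrak t\circ F\le T\}.
\]
The set $\mathcal C$ is compact. By Section~\ref{sec:adm}, the null geodesics from $i^-$ have no cut points. The null cut function of a globally hyperbolic spacetime is lower semicontinuous \cite[Ch.~9]{BEE}. So, for small $s_0$, no geodesic in $\mathcal C$ has a cut point. It follows that, away from $\gamma$, $(s,r,\theta)$ are coordinates on $\{\mathfrak t\le T\}\cap J^+(i^-)\setminus I^+(\gamma(s_0))$. The past boundary is $s=0$. We decrease $s_0$ so that $K\subset I^+(\gamma(s_0))$.

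The fields $\partial_s$ and $\partial_\theta$ are Jacobi fields of variations through null geodesics. Their products with $\partial_r$ are therefore constant in $r$, equal to $-1$ and $0$. Thus $\hat\nabla s=-\partial_r$. In a frame parallel along the rays, $\partial_s$ and $r^{-1}\partial_\theta$ differ from their values at $r=0$ by $r^2$ times a smooth function. Writing $\mathsf D=(\partial_r,r^{-1}\nabla_\theta)$, we obtain
\begin{equation}\label{metric}
\begin{gathered}
\hat g^{-1}(dw,dw)=-2w_sw_r+|\mathsf Dw|^2+r^2k(\mathsf Dw,\mathsf Dw),\qquad\hat g(\partial_s,\partial_s)=-1+O(r^2),\\
d\mu_{\hat g}=\rho^2\,ds\,dr\,d\theta,\qquad\rho=r(1+r^2\kappa),
\end{gathered}
\end{equation}
with $k,\kappa$ smooth on $\mathcal C$ and $\rho/r>0$. Put $v=s+2r$. By \eqref{Omega}, $\Xi=s\xi$, where $\xi$ is smooth, $\xi\asymp v$, and $\xi-v$ vanishes to second order at $s=r=0$.

Let $\dv$ denote the divergence for the measure $ds\,dr\,d\theta$. By \eqref{metric}, $\dv\hat\nabla\rho=O(r)$. Conformal covariance then shows that $w=\rho\,\Xi^{-1}u_h$ satisfies on $\mathcal C$
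\begin{equation}\label{Leq}
Lw\doteq\dv\hat\nabla w-(\mathcal U+c)w=0,\qquad\mathcal U\doteq1+m^2h\,\Xi^{-2}.
\end{equation}
Here $c$ is bounded, smooth for $r>0$, and independent of $h$. The function $w$ vanishes near $\mathfrak t=T$.

\step{Step 2: An energy inequality uniform in the cut-off.}
Let $h\ge0$ be non-decreasing along the future causal curves in $J^-(K)$; we allow $h\equiv1$. All constants are independent of $h$. We use the multiplier
\[
X=s^2\partial_s+2r(s+r)\partial_r,\qquad Xs=s^2,\quad Xv=v^2,\quad\dv X=2(s+v).
\]
For large $C_0$, the field $N=\partial_s+C_0r^2\partial_r$ is future-directed and $\hat g(N,N)\le-1$. Decrease $s_0$ so that $C_0s_0^2\le1$. Then $X=s^2N+\beta\partial_r$ with $\beta\asymp r(s+r)$. So $X$ is future causal, and $Xh\ge0$ on the support of $w$.

Let $\mathsf T=dw\otimes dw-\frac12\hat g\,(\hat g^{-1}(dw,dw)+\mathcal Uw^2)$, $J=\mathsf T(X,\cdot)^\sharp$ and $\mathsf e=\mathsf T(X,-\hat\nabla\mathfrak t)$. On two future timelike vectors, $\mathsf T$ controls $\mathcal Uw^2$ and all derivatives of $w$. On $\partial_r$ and a future timelike vector, it controls $\mathcal Uw^2$ and $|\mathsf Dw|^2$. Compactness of $\mathcal C$ gives
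\begin{equation}\label{coercive}
\begin{aligned}
\mathsf e&\asymp s^2w_s^2+v^2\big(|\mathsf Dw|^2+\mathcal Uw^2\big),\\
\mathsf T(X,\partial_r)&\asymp s^2\big(|\mathsf Dw|^2+\mathcal Uw^2\big)+r(s+r)w_r^2 .
\end{aligned}
\end{equation}
A direct computation gives
\[
\dv J=(Xw)(Lw+cw)-\tfrac12\Pi(dw,dw)-\tfrac12\dv(\mathcal UX)\,w^2,\qquad\Pi=\mathcal L_X\hat g^{-1}+(\dv X)\hat g^{-1}.
\]
We estimate the three terms in turn.
\begin{itemize}
\item By \eqref{coercive}, $|Xw|\le Cv\sqrt{\mathsf e}$ and $v|w|\le C\sqrt{\mathsf e}$.
\item In the variables $(s,v,\theta)$, the flat part of \eqref{metric} is $-4\partial_s\partial_v+r^{-2}g_{\mathbb S^2}^{-1}$, and $X=s^2\partial_s+v^2\partial_v$. This part contributes zero to $\Pi$. For the remainder we use $[X,\partial_r]=-2v\partial_r$ and $Xr=(s+v)r$. They give $|\Pi(dw,dw)|\le Cvr^2|\mathsf Dw|^2\le C\mathsf e$.
\item We have $X\log\Xi=s+v+O(v^2)$, so $\dv(\Xi^{-2}X)=O(v^2)\,\Xi^{-2}$. Since $\dv X\ge0$ and $Xh\ge0$, it follows that $\dv(\mathcal UX)\ge-Cv^2\mathcal U$.
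\end{itemize}
Hence, for any smooth $w$ supported in $J^-(K)$,
\begin{equation}\label{divineq}
\dv\big(e^{\lambda\mathfrak t}J\big)\le e^{\lambda\mathfrak t}\big((C-\lambda)\mathsf e+Cv^2|Lw|^2\big).
\end{equation}
For $\delta\ge0$, let $\mathcal F_\delta(s)$ be the integral of $\mathsf T(X,\partial_r)\,dr\,d\theta$ over the part $\mathfrak t\ge\delta$ of the cone with parameter $s$. Take $w$ as in \eqref{Leq} and $\lambda$ large, and integrate \eqref{divineq} over $\{s_1\le s\le s_2,\ \mathfrak t\ge\delta\}$. The flux through $\mathfrak t=\delta$ has a favourable sign. The flux through $r=0$ vanishes, because $Xw$ and $Xr$ are $O(r)$. We obtain
\begin{equation}\label{energy}
\mathcal F_\delta(s_1)+\int_{s_1\le s\le s_2,\ \mathfrak t\ge\delta}\mathsf e\ ds\,dr\,d\theta\le C\,\mathcal F_\delta(s_2),\qquad0<s_1\le s_2\le s_0 .
\end{equation}
If $h$ is a cut-off, then $\Xi^{-1}u_h=\hat\Delta_{\mathrm A}(\Xi^{-3}G_hf)$ is smooth up to the boundary, and $hu_h$ vanishes near it. In this case $s_1=0$ is allowed.

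\step{Step 3: The massive solution has no flux away from $i^-$.}
Take $h\equiv1$ and denote the corresponding flux by $\mathcal F^\infty_\delta$. We claim that
\begin{equation}\label{noflux}
\liminf_{s\to0}\mathcal F^\infty_\delta(s)=0\qquad\text{for every }\delta>0 .
\end{equation}
Choose $s_2$ with $\mathfrak t(\gamma(s_2))<\delta$. On $\mathcal C'=\{0<s\le s_2,\ \mathfrak t\ge\delta\}$ we then have $r\ge r_0>0$. Replace $r$ by the coordinate $y=\int_{r_0}^r\xi^{-2}dr'$. In the coordinates $(s,y,\theta)$,
\[
\xi^2L=-2\partial_s\partial_y-m^2s^{-2}+Q .
\]
Here $Q$ is a second order operator which differentiates only in $(y,\theta)$ and has coefficients smooth up to $s=0$.

Let $Z$ range over $\partial_y$ and the three rotation fields of these coordinates. They commute with the first two terms, so $LZw=\xi^{-2}[Q,Z]w$. By \eqref{coercive},
\[
|LZw|^2\le C\Big(\mathsf e[w]+\sum_{Z'}\mathsf e[Z'w]\Big)\qquad\text{on }\mathcal C'.
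\]
We add the inequalities \eqref{divineq} for $w$ and the four functions $Zw$, and increase $\lambda$. This gives \eqref{energy} for the sum of their energies. Writing $\|\cdot\|$ for the $L^2(dr\,d\theta)$ norm over $\mathfrak t\ge\delta$ at fixed $s$, we find
\[
\sup_{0<s\le s_2}\|w_{rr}\|<\infty,\qquad\int_0^{s_2}\big(\|\mathsf Dw\|^2+s^{-2}\|w\|^2\big)\,ds<\infty .
\]
The second bound uses $m>0$. It implies $s^2\|\mathsf Dw\|^2+\|w\|^2\to0$ along a sequence $s\to0$. Extend $w$ by zero beyond $\mathfrak t=T$. The interpolation inequality on half-lines gives $\|w_r\|^2\le2\|w\|\|w_{rr}\|\to0$ along the same sequence. Now \eqref{noflux} follows from \eqref{coercive}.

\medskip
These estimates yield the main result of this subsection.

\begin{theorem}\label{thm:curved}
Let $(\M,g)$ be doubly admissible and let $(h_j)$ be a monotone exhausting sequence. Then, for every $f\in C_0^\infty(\M)$,
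\[
\lim_{j\to\infty}\sigma_\I(\Gamma_{h_j}f,\Psi)=0\qquad\text{for all }\Psi\in\operatorname{Im}T_0 .
\]
\end{theorem}

\begin{proof}
Let $\Psi=T_0f'$ and $\psi=\DS f'$. The function $\hat\psi=\Xi^{-1}\psi$ extends smoothly to $\hat{\mathscr V}$. Let $w_j$ and $\mathcal F^j_\delta$ correspond to $h_j$. By \eqref{T0}, Green's formula for $\hat g$ and an integration by parts in $r$,
\[
\sigma_\I(\Gamma_{h_j}f,\Psi)=\int_\M(P_0u_{h_j})\,\psi\,d\mu_g=2\int_{s=0}\rho\hat\psi\,\partial_rw_j\,dr\,d\theta .
\]
We have $|\rho\hat\psi|\le Cr$, and $\mathsf T(X,\partial_r)=2r^2(\partial_rw_j)^2$ at $s=0$. The part $\mathfrak t\le\delta$ of this cone has $dr\,d\theta$-measure $O(\delta)$. The Cauchy--Schwarz inequality and \eqref{energy} give, for any $s\in(0,s_0]$ and large $j$,
\[
|\sigma_\I(\Gamma_{h_j}f,\Psi)|^2\le C\big(\mathcal F^j_\delta(0)+\delta\,\mathcal F^j_0(0)\big)\le C'\big(\mathcal F^j_\delta(s)+\delta\,\mathcal F^j_0(s_0)\big),
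\]
with $C'$ independent of $j,s,\delta$.

The set $J^+(\gamma(s/2))\cap J^-(K)$ is compact in $\M$. For large $j$, $h_j=1$ on it, and hence $u_{h_j}=u$ on it. So we may replace $\mathcal F^j$ by $\mathcal F^\infty$ on the right. Let first $j\to\infty$, then $s\to0$ along the sequence in \eqref{noflux}, and finally $\delta\to0$.
\end{proof}

\subsection{Minkowski spacetime}

Put $r=|x|$, $U=t-r$ and $V=t+r$. As in \cite{CDF}, let $K_R$ be the set where $|t\pm\sqrt{1+r^2}|\le R$ for both signs. We consider the classes
\[
\mathscr H(R,W)\doteq\{h\in C_0^\infty(\mathbb M^4):\ 0\le h\le1,\ h|_{K_R}=1,\ \supp h\subset K_{R+W}\}.
\]
The failure of monotonicity is measured by
\[
\Lambda(h)\doteq\int_{-\infty}^0\lambda_h(U)\,dU,\qquad\lambda_h(U)\doteq\sup_{t\le0,\ t-r=U}\max\{-\partial_th,0\}.
\]
We take boundary values in the Bondi frame and recall two facts from \cite[Sec.~3.1]{CDF}. First, for $\chi\in C_0^\infty(\I^+)$,
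\[
\langle T_0f,\chi\rangle=\int f\psi\,d^4x,\qquad\psi(t,x)=-\frac1{4\pi}\int_{\mathbb S^2}\chi(t-\theta\cdot x,\theta)\,d\theta .
\]
The free wave $\psi$ vanishes on a set $\{V\le a\}$, and $r\psi$ is bounded. Second, for every compact interval $I$ and all $\alpha,N$,
\begin{equation}\label{decay}
|\partial^\alpha u|\le C(1+r)^{-N}\qquad\text{for }V\in I,
\end{equation}
see \cite[Lem.~3.9]{CDF} or \cite[Sec.~7.2]{Hor}.

\begin{proposition}\label{prop:upper}
Fix $f$ and $\chi$. There are constants $C$ and $C_N$ such that, for all large $R$, all $W,N>0$ and all $h\in\mathscr H(R,W)$,
\[
|\langle\Gamma_hf,\chi\rangle|\le C_NR^{-N}\exp\big(C\min\{W^{1/2},\Lambda(h)^{1/3}\}\big).
\]
\end{proposition}

\begin{proof}
Write $\phi=u_h$ and choose $B>a$ with $\supp f\subset\{V<B\}$, so that $\phi=0$ for $V\ge B$. Put $U_0=-R-W$ and $U_1=-R+1$. For large $R$ we have $\phi=u$ on $\{U\ge U_1\}$, and $h=0$ on $\{U\le U_0\}$. Green's formula and the Poincar\'e inequality in $V$ give
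\begin{equation}\label{green}
|\langle\Gamma_hf,\chi\rangle|^2=\Big|2\int_{U=U_0}r\psi\,\partial_V(r\phi)\,dV\,d\theta\Big|^2\le C\int_{U=U_0,\ a\le V\le B}r^2\phi_V^2\,dV\,d\theta .
\end{equation}

Let $p=1$ or $p=h$. Put $\mathsf e=\frac12(\phi_t^2+|\nabla\phi|^2+m^2p\phi^2)$ and $\mathsf e_\pm=\mathsf e\pm\phi_t\phi_r$, so that $2\mathsf e_\pm\ge(\phi_t\pm\phi_r)^2+m^2p\phi^2$. For a weight $\varpi=e^{A(U)+\beta V}$ we have, away from $\supp f$,
\[
\partial_t(\varpi\mathsf e)-\nabla\cdot(\varpi\phi_t\nabla\phi)=\varpi\Big[A'\mathsf e_++\beta\mathsf e_-+\tfrac{m^2}2p_t\phi^2+m^2(p-h)\phi\phi_t\Big].
\]
We integrate over $\{U_0\le U\le U_1,\ a\le V\le B\}$. Suppose that the right-hand side has a non-negative integral. Then the flux of $\varpi\mathsf e_+$ through $U=U_0$ is at most that through $U=U_1$. By \eqref{decay} and \eqref{green},
\[
|\langle\Gamma_hf,\chi\rangle|^2\le C_NR^{-2N}\exp\big(A(U_1)-A(U_0)+\beta(B-a)\big).
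\]
It remains to choose the weight, which we do in two ways.

First take $p=1$, $\beta=m\sqrt{W+1}$ and $A'=m^2/\beta$. We have $|p-h|\le1$ and
\[
m^2|\phi\phi_t|\le\tfrac{A'}2(\phi_t+\phi_r)^2+\tfrac\beta2(\phi_t-\phi_r)^2+\tfrac{m^2}8(A'+\beta)\phi^2 .
\]
So the bracket is non-negative, and the exponent is $O(\sqrt{W+1})$.

Next take $p=h$, $\beta=1+\Lambda(h)^{1/3}$ and $A'=m^2\lambda_h/\beta^2$. Since $\partial_V(\varpi r^2)\ge\beta\varpi r^2$ and $\phi|_{V=B}=0$, an integration by parts gives
\[
\beta^2\int_a^B\varpi r^2\phi^2\,dV\le\int_a^B\varpi r^2(\phi_t+\phi_r)^2\,dV .
\]
Thus $A'\mathsf e_+$ absorbs $\frac{m^2}2h_t\phi^2$ after integration. The exponent is now $O(1+\Lambda(h)^{1/3})$.
\end{proof}

\begin{remark}
Let $h\in C_0^\infty(\mathbb M^4)$, with $0\le h\le1$ and $h=1$ near the origin. The dilations $h_R=h(\cdot/R)$ have layers of width comparable to $R$, but $\Lambda(h_R)=\Lambda(h)$. Hence $\Gamma_{h_R}f\to0$ in $\mathcal D'(\I^+)$, faster than any power of $1/R$.
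\end{remark}

We now show that the factor $e^{C\sqrt W}$ does occur.

\begin{proposition}\label{prop:lower}
There are $c,W_0>0$ with the following property. If $W_0\le W\le R$, there are $h\in\mathscr H(R,W)$ and test functions $f,\chi$ such that
\[
|\langle\Gamma_hf,\chi\rangle|\ge ce^{c\sqrt W}.
\]
The supports of $f$ and $\chi$ lie in fixed compact sets, and their $C^l$ norms are at most $C_lR^{3l+3}$.
\end{proposition}

\begin{proof}
All functions will be spherically symmetric. Put $L=\sqrt W$ and introduce the boosted coordinates
\[
t'+x'=LV,\qquad t'-x'=(U+R+W/2)/L .
\]
On spherically symmetric functions, $-rP_{m,h}r^{-1}=4\partial_U\partial_V+m^2h=\partial_{t'}^2-\partial_{x'}^2+m^2h$. We work in the strip $S=\{0\le V\le\frac14,\ U\le-1\}$.

\step{Step 1: A resonant cut-off.}
Consider the equation $y''+(1+m^2H)y=0$ and put $\omega=\sqrt{1+m^2}$. If $H=0$ for a time $\pi/2$ and then $H=1$ for a time $\pi/2\omega$, the transfer matrix is $\operatorname{diag}(-\omega^{-1},-\omega)$. Its trace is less than $-2$, and this persists under $L^1$-small changes of $H$. So there is a smooth periodic $H_*$ with values in $[0,1]$ and hyperbolic monodromy, which equals $0$ near the origin and $1$ on some interval.

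For large $L$, choose $T\in[L/40,L/20]$ near which $H_*=1$. Let $H$ equal $0$ on $(-\infty,0]$, $H_*$ on $[0,T]$ and $1$ on $[T,\infty)$. Let $y$ be the solution equal to $e^{it'}$ for $t'\le0$. Its initial data are not a multiple of the real stable eigenvector. Hence
\begin{equation}\label{floquet}
\int_T^{T+1}|y|\,dt'\ge ce^{cL}.
\end{equation}
On the larger strip $\{-\frac18<V<\frac38,\ U<-\frac12\}$, the function $H(t')$ equals $1$ for $U\ge-R$ and $0$ for $U\le-R-\frac78W$. Gluing it to any spherically symmetric element of $\mathscr H(R,W)$, we obtain $h_0\in\mathscr H(R,W)$ with $h_0=H(t')$ on $S$.

\step{Step 2: Amplification.}
Fix $0\le\Psi\in C_0^\infty(0,1)$, $\Psi\ne0$, so that $\hat\Psi(1)\ne0$. Let $\chi(U)=-2L\Psi'(LU)$. Then $r\psi=\Psi(LV)-\Psi(LU)$. For any $h$,
\[
\langle\Gamma_hf,\chi\rangle=\int f\psi_h\,d^4x,\qquad\psi_h\doteq\psi+m^2\DR^{m,h}(h\psi),
\]
and $\psi_h$ is the solution of $P_{m,h}\psi_h=0$ which equals $\psi$ in the far past.

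By finite speed of propagation, $\Phi_0=r\psi_{h_0}$ agrees on $S$ with the solution on the whole $(t',x')$-plane which has potential $m^2H(t')$ and equals $\Psi(t'+x')$ for $t'\le0$. For $T<t'<T+1$, this solution is supported in
\[
\mathcal R=\{T<t'<T+1,\ -t'<x'<t'+1\}.
\]
For large $L$ we have $\mathcal R\subset\{0<V<\frac18,\ -2R<U<-R\}$. So $\mathcal R$ lies in $S$ and misses $K_R$. The Fourier transform in $x'$ of the planar solution, at frequency $1$, is $\hat\Psi(1)y(t')$. By \eqref{floquet},
\[
M\doteq\|\Phi_0\|_{L^1(\mathcal R)}\ge ce^{cL}.
\]

\step{Step 3: A test function which reaches $\mathcal R$.}
Let $\zeta$ be smooth, equal to $1$ on $(-\infty,-3]$ and to $0$ on $[-2,\infty)$. Let $b\in C_0^\infty(-\frac14,\frac14)$ equal $1$ on $[0,\frac18]$. Put
\[
Y_0=\zeta(U)\,b(V)\,e^{iR^3V},\qquad f=-4r^{-1}\partial_U\partial_VY_0,\qquad Y=r\DA^mf .
\]
For $V\ge0$ the axis plays no role, and Riemann's formula gives
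\[
(Y-Y_0)(U,V)=-\frac{m^2}4\int_U^\infty\!\!\int_V^\infty J_0\big(m\sqrt{(U'-U)(V'-V)}\big)\,Y_0(U',V')\,dV'\,dU' .
\]
The Bessel factor is bounded by $1$, and its $V'$-derivative by $m^2(U'-U)/4$. One integration by parts in $V'$ shows that $Y-Y_0=O(R^2/R^3)$ on $\mathcal R$. Hence $\frac12\le|Y|\le2$ there. Since $h_0=1$ on $J^+(\mathcal R)\cap J^-(\supp f)$, we also have $Y=r\DA^{m,h_0}f$ on $\mathcal R$.

\step{Step 4: Comparison of two cut-offs.}
Every $z\in\mathbb C$ satisfies $|z|\le\sum_{l=0}^3\max\{\operatorname{Re}(i^lz),0\}$. Smoothing the indicator of one of the sets $\{\operatorname{Re}(i^lY\Phi_0)>0\}$, we find $k\in C_0^\infty(\mathcal R)$ with $0\le k\le1$ and
\[
\Big|\int kY\Phi_0\,dt'dx'\Big|\ge\frac M{10}.
\]
Let $\epsilon=\min\{1,1/(40m^2)\}$. Then $h_1=h_0-\epsilon k$ lies in $\mathscr H(R,W)$; put $\Phi_1=r\psi_{h_1}$.

On $\mathcal R$, the difference $\Phi_1-\Phi_0$ is the retarded solution for $\partial_{t'}^2-\partial_{x'}^2+m^2$ with source $\epsilon m^2k\Phi_1$. The retarded kernel is bounded by $\frac12$, and a light cone of height one has area one. Hence $\|\Phi_1-\Phi_0\|_{L^1(\mathcal R)}\le\frac12\epsilon m^2\|\Phi_1\|_{L^1(\mathcal R)}$, and so $\|\Phi_1-\Phi_0\|_{L^1(\mathcal R)}\le M/40$. The resolvent identity now gives
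\[
|\langle\Gamma_{h_0}f-\Gamma_{h_1}f,\chi\rangle|=4\pi\epsilon m^2\Big|\int kY\Phi_1\,dt'dx'\Big|\ge4\pi\epsilon m^2\,\frac M{20}.
\]
The claim follows with one of $h_0,h_1$ and with the real or imaginary part of $f$.
\end{proof}

\begin{theorem}\label{thm:threshold}
For a function $W:\mathbb N\to(0,\infty)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $W(R)=O(\log^2R)$ as $R\to\infty$.
\item[(b)] For every sequence $h_R\in\mathscr H(R,W(R))$ and every $f\in C_0^\infty(\mathbb M^4)$, $\Gamma_{h_R}f\to0$ in $\mathcal D'(\I^+)$.
\item[(c)] For every such sequence and every $f$, the sequence $\Gamma_{h_R}f$ is bounded in $\mathcal D'(\I^+)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:upper} shows that (a) implies (b), and (b) clearly implies (c).

Assume (c) and put $W'=\min\{W(R),R\}$. Whenever $W'\ge W_0$, take $h_R,f_R,\chi_R$ from Proposition~\ref{prop:lower} with width $W'$. Otherwise choose $h_R\in\mathscr H(R,W(R))$ arbitrarily. The continuous bilinear forms $\langle\Gamma_{h_R}\cdot,\cdot\rangle$ are pointwise bounded on the Fr\'echet spaces of test functions with fixed supports. By the Banach--Steinhaus theorem, they are bounded by $C\|f\|_{C^l}\|\chi\|_{C^l}$ for some $C,l$ independent of $R$. Evaluating at $(f_R,\chi_R)$ gives $e^{c\sqrt{W'}}\le C'R^{6l+6}$. Thus $W'=O(\log^2R)$, which implies (a).
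\end{proof}

\subsection{Two counterexamples}

Theorem~\ref{thm:curved} fails without a hypothesis on the past.

\begin{example}\label{ex:half}
The half-space $\M=\{t>0\}\subset\mathbb M^4$ is admissible: take for $\mathscr V$ the part of the Einstein universe with positive time. Let $(h_j)$ be any exhausting sequence on $\M$. Then
\[
P_{m,h_j}(u_{h_j}-u)=-m^2(1-h_j)u\longrightarrow0\qquad\text{in }L^2(\M).
\]
By the standard energy estimate, the Cauchy data of $u_{h_j}$ at $t=0$ converge in $H^1\oplus L^2$ to those of $u$, with supports in a fixed ball. Now $\Gamma_{h_j}f$ is the trace on $\I^+$ of the free wave with the data of $-u_{h_j}$. This trace map is continuous in the energy norms \cite{BSZ}. So $\Gamma_{h_j}f$ converges in $\|\cdot\|_E$ to the trace of the free wave which has the same data as $\DS^mf$ at $t=0$. The global adiabatic limit thus exists, does not depend on the cut-offs, and is a symplectic isomorphism from the massive observables onto $\operatorname{Im}T_0$.
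\end{example}

Nor can the weak symplectic topology in Theorem~\ref{thm:curved} be replaced by the distributional one. The reason is that admissibility does not constrain the metric near spatial infinity.

\begin{proposition}\label{prop:lens}
There are a doubly admissible spacetime, a monotone exhausting sequence $(h_j)$ and a test function $f$ such that $\Gamma_{h_j}f$ is unbounded in $\mathcal D'(\I^+)$.
\end{proposition}

\begin{proof}
We start on $\mathbb M^4$, with $h_j=\eta(t+j)$ and a spherically symmetric $f$ supported in $\{V<B\}$, $B>1$, such that $\DS^mf\ne0$. Let $\Phi_j\in C_0^\infty(\R)$ be the flat projection $\Gamma_{h_j}f$. In the far past, $ru_{h_j}=\Phi_j(V)-\Phi_j(U)$.

The supports of the $\Phi_j$ have no common lower bound. Otherwise all $u_{h_j}$, and hence $u$, would vanish on a past cone $\{V<a\}$. By \eqref{decay}, the conserved energy of $\DS^mf$ would then be zero.

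Now consider
\[
g=-dt^2+dr^2+\varrho^2g_{\mathbb S^2},\qquad\varrho=re^{3b},\qquad b=\sum_kb_k .
\]
Here $b_k(U,V)$ is supported in the interior of a square $Q_k=\{|U+r_k|\le\delta_k,\ |V-r_k|\le\delta_k\}$, where $\delta_k\le1$, $r_1>B+2$ and $r_{k+1}>r_k+3$. The squares are mutually spacelike and accumulate only at spatial infinity. So the rescaled metric is smooth on the region $I^+(i^-)$ of the Einstein universe, and it is unchanged near $\I^+\cup\{i^+\}$. This region remains globally hyperbolic, since only the radii of the spheres have changed. The same holds in the past. Thus $g$ is doubly admissible, and $(h_j)$ is monotone and exhausting for $g$.

The metric is flat on $\{V\le B\}$, so $G_{h_j}f$ is unchanged. For $V>B$, the function $\Phi=\varrho\,\DR G_{h_j}f$ satisfies
\begin{equation}\label{lens}
\Phi_{UV}=\Big(b_{UV}+\frac{1-e^{-6b}}{12r^2}\Big)\Phi ,
\end{equation}
because $\varrho P_0\varrho^{-1}=\Box_2-\frac13(\Box_2\log\varrho+\varrho^{-2})$ with $\Box_2=-4\partial_U\partial_V$. Integration over null rectangles gives, for the metric $g$,
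\[
\Gamma_{h_j}f(U)=\Phi_j(U)+\sum_kA_{jk}\quad\text{for }|U|\le1,\qquad A_{jk}\doteq\int_{Q_k}\Phi_{UV}\,dU\,dV .
\]
On $Q_k$, $\Phi$ solves \eqref{lens} with the data $\Phi_j(U)$ on the two past edges. Hence $A_{jk}$ depends on no $b_i$ with $i\ne k$, and it vanishes if these data do.

We claim that $|A_{jk}|$ can be made arbitrarily large if $\Phi_j(U)$ has no zero on $Q_k$. This is an averaging effect, as for Kapitza's pendulum. Take $b_k=\epsilon\beta\cos((V-U)/\epsilon)$ with $\beta\in C_0^\infty(\operatorname{int}Q_k)$. Then $\Theta=e^{-b}\Phi$ solves
\[
\Theta_{UV}+b_U\Theta_V+b_V\Theta_U+b_Ub_V\Theta=O(\epsilon)\Theta .
\]
The coefficients are bounded uniformly in $\epsilon$. By Picard iteration, so are $\Theta$, $\Theta_U$, $\Theta_V$ and $\Theta_{UV}$. As $\epsilon\to0$, the term $b_U\Theta_V=(b\Theta_V)_U-b\Theta_{UV}$ tends to zero as a distribution, and so does $b_V\Theta_U$. Moreover $b_Ub_V\to-\beta^2/2$ weakly. By the Arzel\`a--Ascoli theorem, $\Theta$ converges uniformly to the solution of $\Theta^*_{UV}=\frac12\beta^2\Theta^*$ with the same data.

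This solution has the sign of $\Phi_j$, and $|\Theta^*|\ge|\Phi_j|$. Since $A_{jk}$ is a combination of corner values of $\Theta$, we get $\lim_{\epsilon\to0}|A_{jk}|\ge\frac12\int_{Q_k}\beta^2|\Phi_j|$. The claim follows by taking $\beta$ large.

Finally we choose the data inductively. At stage $k$, pick $j_k$ and $r_k$ such that $\Phi_{j_k}(-r_k)\ne0$, with $r_k$ so large that $\Phi_{j_i}=0$ on $(-\infty,1-r_k]$ for all $i<k$. Pick $\delta_k$ so that $\Phi_{j_k}(U)$ has no zero on $Q_k$. Then pick $b_k$ such that
\[
|A_{j_kk}|\ge k+\sup|\Phi_{j_k}|+\sum_{i<k}|A_{j_ki}| .
\]
The later squares do not contribute to $\Gamma_{h_{j_k}}f$. So this function has constant sign and modulus at least $k$ on $|U|\le1$.
\end{proof}

\end{document}
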